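\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\title[Packing and covering on Busemann surfaces]
{A short proof of the packing-covering theorem for Busemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chepoi, Estellon, and Naves proved that $\rho(S)\le 19\nu(S)$ for every
compact subset $S$ of a Busemann surface, where $\rho(S)$ and $\nu(S)$ are
the covering and packing numbers of $S$ by closed balls of a fixed radius.
This note gives a short, self-contained proof of the stronger inequality
$\rho(S)\le 7\nu(S)$. The only tools are convexity of the distance and
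winding numbers. The proof applies to every Busemann space, complete or not,
that has a continuous injection into the plane, and thus directly to simple
polygons with the geodesic metric.
\end{abstract}

\maketitle

\section{Introduction}

Piercing a family of sets takes at least as many points as the family has
pairwise disjoint members. A recurring problem in combinatorics and geometry
is to find families for which the reverse inequality holds up to a constant
factor. For balls of radius $\delta$ centered at the points of a set $S$, a
piercing set is the same thing as the set of centers of a covering of $S$ by
balls of radius $\delta$. The problem is then to bound the covering number
$\rho(S)$ by a multiple of the packing number $\nu(S)$.

In the Euclidean plane this is easy, because a ball of radius $2\delta$ is
covered by seven balls of radius $\delta$. On surfaces of non-positive
curvature no such uniform bound exists. Chepoi, Estellon, and
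Naves~\cite{CEN} nevertheless showed that $\rho(S)\le 19\nu(S)$ on every
Busemann surface. Their proof rests on eighteen auxiliary lemmas, among them
a Helly theorem and the geodesic extension property, and on a long case
analysis showing that three balls cover any compact set of diameter at most
$2\delta$.

In this note we prove their theorem, with $7$ in place of $19$, without this
machinery. The main point is to write the intersection of two balls as a
union of inscribed balls. An inscribed ball can cross a suitably chosen
geodesic triangle only inside one of three fixed balls of radius $\delta$,
and so the region outside the triangle needs no analysis of its own.

\section{Preliminaries and main results}

We first fix the terminology, then describe earlier work and what is
borrowed from it, and finally state the results.

\subsection{Busemann surfaces}

A \emph{geodesic} in a metric space $(X,d)$ is a map $\gamma:[0,1]\to X$ with
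$d(\gamma(s),\gamma(t))=|s-t|\,d(\gamma(0),\gamma(1))$ for all $s,t$;
constant maps are allowed. We call $X$ a \emph{Busemann space} (see~\cite{Pa})
if any two points are joined by a geodesic and any two geodesics satisfy
\begin{equation}\label{eq:B}
 d(\gamma(t),\gamma'(t))\le (1-t)\,d(\gamma(0),\gamma'(0))
 +t\,d(\gamma(1),\gamma'(1))\qquad(0\le t\le 1).
\end{equation}
Three consequences of \eqref{eq:B} are immediate. The geodesic $\gamma_{xy}$
from $x$ to $y$ is unique; we write $[x,y]$ for its image. The point
$\gamma_{xy}(t)$ depends continuously on $(x,y,t)$. Each function
$d(w,\cdot)$ is convex along geodesics.

For $A\subseteq X$ put $J(A):=\bigcup_{x,y\in A}[x,y]$ and
$J^3(A):=J(J(J(A)))$. Then $A\subseteq J(A)$, and if $A$ is compact, so is
$J(A)$, being a continuous image of $A\times A\times[0,1]$.

A \emph{Busemann surface} is a Busemann space homeomorphic to $\mathbb R^2$.
More generally, we say that a Busemann space is \emph{planar} if it has a
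continuous injection into $\mathbb R^2$. Completeness is not assumed.

\subsection{Covering and packing with balls}

Fix $\delta>0$, and let $B_r(x)$ be the closed ball of radius $r$ about $x$.
For $S\subseteq X$, the \emph{covering number} $\rho(S)$ is the least number
of balls $B_\delta(x)$, $x\in X$, whose union contains $S$. The
\emph{packing number} $\nu(S)$ is the largest number of pairwise disjoint
balls $B_\delta(x)$ with $x\in S$, that is, of points of $S$ at pairwise
distances greater than $2\delta$. No ball of radius $\delta$ contains two
such points, so $\nu(S)\le\rho(S)$. Both numbers are finite when $S$ is
compact.

\subsection{Related work}

Three points pierce any family of pairwise intersecting unit disks in the
Euclidean plane~\cite{HD}. The same is true on Busemann surfaces~\cite{CEN};
for simple polygons, Biniaz, Bose, and Shermer~\cite{BBS} gave a proof with
an efficient algorithm. Dumitrescu and Jiang~\cite{DJ} proved by a greedy
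decomposition that $\rho\le4\nu$ in normed planes. Bousquet et
al.~\cite{Bou} obtained a linear bound, with a large constant, for balls in
graphs excluding a minor. Browne and Kasthurirangan~\cite{BK} recently found
a $9$-approximation algorithm for covering a simple polygon by geodesic unit
balls. Their analysis uses Euclidean geometry and compares with an optimal
covering rather than with a packing.

No result of these papers is used in the proof of Theorem~\ref{thm:main}, but
three ideas come from~\cite{CEN}: greedily removing the neighborhood of a
point $v$ farthest from a point $u$; choosing on each side of $[u,v]$ an
extremal triangle with base $[u,v]$; and covering a quadrilateral by four
balls centered at the midpoints of its sides. Our balanced points play the
role of Blum's medial axis~\cite{Bl}. Lemma~\ref{lem:opposite} is a variant
of the topological Radon theorem~\cite{BB}, and its proof is a computation of
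the kind used for Wu numbers of graph drawings; see~\cite{AMS}.

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $X$ be a planar Busemann space, for instance a Busemann surface. For
every compact $S\subseteq X$ and every $\delta>0$,
\[
 \nu(S)\le\rho(S)\le 7\nu(S).
\]
\end{theorem}

\begin{corollary}\label{cor:polygon}
Every simple polygon $P$ with the geodesic metric is covered by at most
$7\nu(P)$ balls of radius $\delta$ centered in $P$.
\end{corollary}

\begin{proof}
It is well known that $P$ is a CAT(0) space, hence a Busemann space (see
\cite[Chapter II.5]{BH}), and its inclusion in $\mathbb R^2$ is
$1$-Lipschitz. Take $X=S=P$ in Theorem~\ref{thm:main}.
\end{proof}

The theorem is deduced from the following form of the weak doubling property
of~\cite{CEN}.

\begin{proposition}\label{prop:seven}
Let $F$ be a finite subset of a planar Busemann space, let $u\in F$, and let
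$v$ be a point of $F$ farthest from $u$. Then $F\cap B_{2\delta}(v)$ is
covered by at most seven balls of radius $\delta$ centered in $J^3(F)$.
\end{proposition}

\section{Proofs}

Subsection~\ref{sec:reduction} derives the theorem from
Proposition~\ref{prop:seven}. Subsection~\ref{sec:aux} contains all the plane
topology that we need, and Subsection~\ref{sec:seven} proves the proposition.
After rescaling the metric, we assume throughout that $\delta=1$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}

We may assume $S\neq\varnothing$. Put $K:=J^3(S)$. Every finite $F\subseteq S$
is covered by at most $7\nu(F)$ unit balls centered in $K$. Indeed, if
$F\ne\varnothing$, choose $u,v$ as in Proposition~\ref{prop:seven} and cover
$F\cap B_2(v)$ by seven balls. The rest $F':=F\setminus B_2(v)$ satisfies
$\nu(F')\le\nu(F)-1$, since $v$ can be added to any packing of $F'$, and we
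conclude by induction on $|F|$.

Now let $k:=7\nu(S)$. For $z\in S$, the tuples $(x_1,\dots,x_k)\in K^k$ with
$\min_i d(x_i,z)\le1$ form a closed subset of the compact space $K^k$. We
have just shown that any finitely many of these subsets have a common
element. Hence all of them do, and $\rho(S)\le k$. \qed

\subsection{Auxiliary results}\label{sec:aux}

Identify $X$ with its image under a continuous injection into $\mathbb C$.
For $x\notin[y,z]$, let $\angle_x(y,z)\in\mathbb R$ be the increment of a
continuous argument of $w-x$ as $w$ runs along $[y,z]$ from $y$ to $z$. Thus
$\angle_x(z,y)=-\angle_x(y,z)$. We use the following standard fact.
\begin{itemize}
\item[(W)] A continuous map from a square to $\mathbb C\setminus\{0\}$ has a
continuous argument. In particular, the total increment of its argument
around the boundary of the square is zero.
\end{itemize}

Fix $u,v\in X$. For $p\in X$, let $\Gamma(p)$ be the closed curve
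$[u,v]\cup[v,p]\cup[p,u]$, which need not be simple. The \emph{triangle}
$\Delta(p)$ consists of $\Gamma(p)$ and of all other points $x\in X$ about
which $\Gamma(p)$ has nonzero winding number. So
\begin{equation}\label{eq:outside}
 \angle_x(u,p)+\angle_x(p,v)=\angle_x(u,v)\qquad\text{for }x\notin\Delta(p).
\end{equation}

\begin{lemma}\label{lem:triangle}
\textup{(a)} Every point of $\Delta(p)$ lies on $[c,u]$ for some $c\in[v,p]$.

\textup{(b)} If $x\in\Delta(p)$ and $z\notin\Delta(p)$, then $[x,z]$ meets
$\Gamma(p)$.
\end{lemma}

\begin{proof}
(a) Put $c(s):=\gamma_{vp}(s)$ and $g(s,t):=\gamma_{c(s)u}(t)$. The map $g$ is
continuous on $[0,1]^2$ and traces $\Gamma(p)$ along the boundary. If $x$ is
not in the image of $g$, then (W) applied to $g-x$ gives $x\notin\Delta(p)$.

(b) The winding number of $\Gamma(p)$ is constant along any path that avoids
$\Gamma(p)$.
\end{proof}

Call two points $p,q\in X$ \emph{opposite} if
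\[
 p\notin\Delta(q),\qquad q\notin\Delta(p),\qquad
 [u,p]\cap[v,q]=\varnothing,\qquad [u,q]\cap[v,p]=\varnothing .
\]
In the Euclidean plane, such points lie on different sides of the line $uv$.
In general, the side is recorded by the sign of a sum of angles.

\begin{lemma}\label{lem:opposite}
No three points are pairwise opposite.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be opposite. Then none of $u,v,p$ lies on the geodesic between
the other two, so we can define
\[
 e(p):=\angle_u(v,p)+\angle_v(p,u)+\angle_p(u,v),
\]
and similarly $e(q)$. The number $e(p)$ is an argument of
$\frac{p-u}{v-u}\cdot\frac{u-v}{p-v}\cdot\frac{v-p}{u-p}=-1$, so it is not
zero. Applying (W) to the map $(x,y)\mapsto y-x$, first on
$[u,p]\times[v,q]$ and then on $[u,q]\times[v,p]$, we get
\begin{align*}
 \angle_u(v,q)+\angle_q(u,p)+\angle_p(q,v)+\angle_v(p,u)&=0,\\
 \angle_u(v,p)+\angle_p(u,q)+\angle_q(p,v)+\angle_v(q,u)&=0.
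\end{align*}
Add these equations. By \eqref{eq:outside}, the two angles at $p$ sum to
$\angle_p(u,v)$ and the two angles at $q$ sum to $\angle_q(u,v)$. Therefore
$e(p)+e(q)=0$. Three nonzero real numbers cannot have pairwise opposite signs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:seven}}\label{sec:seven}

Let $R:=d(u,v)$. If $R\le1$, then $F\subseteq B_1(u)$, so assume $R>1$. Define
\[
 \varphi(x):=R-d(u,x),\qquad \psi(x):=2-d(v,x),\qquad
 \lambda:=\min(\varphi,\psi).
\]
These functions are $1$-Lipschitz, and $\varphi+\psi\le2$ by the triangle
inequality. By the choice of $v$, the set $N:=F\cap B_2(v)$ lies in the
\emph{lens}
\[
 L:=B_R(u)\cap B_2(v)=\{x:\lambda(x)\ge0\}.
\]
The \emph{inscribed ball} $D(x):=\{z: d(x,z)\le\lambda(x)\}$ is contained in
$L$; it is empty when $x\notin L$. A point $p\in L$ is \emph{balanced} if
$\varphi(p)=\psi(p)$, and then $0\le\lambda(p)\le1$. Let $m$ be the point of
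$[u,v]$ at distance $1$ from $v$.

The plan is as follows. The balls inscribed at balanced points cover the lens
(Claim~\ref{cl:medial}). For a balanced point $q$, four unit balls cover all
balls inscribed at points of $\Delta(q)$ (Claim~\ref{cl:four}). If $q$ is
extremal, any balanced point whose ball is left uncovered is opposite to $q$
(Claim~\ref{cl:opposite}). By Lemma~\ref{lem:opposite}, two choices of $q$
will suffice.

\begin{claim}\label{cl:medial}
Every $z\in L$ belongs to $D(p)$ for some balanced point
$p\in[z,u]\cup[z,v]$.
\end{claim}

\begin{proof}
Suppose $\varphi(z)\le\psi(z)$. Since $\varphi(u)=R>2-R=\psi(u)$, some
$p\in[z,u]$ has $\varphi(p)=\psi(p)$. Then
$\lambda(p)=\varphi(p)=\varphi(z)+d(z,p)\ge d(z,p)$, as required. If
$\varphi(z)>\psi(z)$, argue in the same way on $[z,v]$, using
$\varphi(v)=0<2=\psi(v)$.
\end{proof}

Let $q$ be balanced and put $\ell:=\lambda(q)$, so that $d(v,q)=2-\ell$ and
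$d(u,q)=R-\ell$. Let $q'\in[q,v]$ and $q''\in[q,u]$ be the points at distance
$1-\ell$ from $q$; thus $\psi(q')=\varphi(q'')=1$. For $0\le s\le2-\ell$, let
$c_s$ be the point of $[v,q]$ at distance $s$ from $v$, and set
\[
 G(s,t):=\gamma_{c_su}\bigl(\min(t/R,1)\bigr)\qquad(t\ge0).
\]
By convexity, $d(u,c_s)\le R$. Hence $G$ is $1$-Lipschitz in $t$, and by
\eqref{eq:B} it is $1$-Lipschitz in $s$:
\begin{equation}\label{eq:lip}
 d\bigl(G(s,t),G(s',t')\bigr)\le|s-s'|+|t-t'|.
\end{equation}
Finally, put $q^*:=G(1,2)\in[q',u]$ and (see Figure~\ref{fig:lens})
\[
 C(q):=B_1(m)\cup B_1(q')\cup B_1(q'')\cup B_1(q^*).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,font=\small]
 \filldraw[fill=black!8]
   (-0.5,-1.936) arc (-28.96:28.96:4) arc (104.48:255.52:2) -- cycle;
 \draw[thick] (-4,0)--(0,0)--(-0.65,1.571)--cycle;
 \draw[dotted] (-4,0)--(-0.382,0.924);
 \draw[dashed] (-0.65,1.571) circle (0.3);
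 \foreach \x/\y in {-4/0,0/0,-0.65/1.571,-1/0,-0.382/0.924,
                    -1.284/1.274,-2.191/0.462}
   \fill (\x,\y) circle (1.3pt);
 \node[left] at (-4,0) {$u$};
 \node[right] at (0,0) {$v$};
 \node at (-0.63,1.73) {$q$};
 \node[below] at (-1,0) {$m$};
 \node at (-0.55,0.7) {$q'$};
 \node at (-1.17,1.03) {$q''$};
 \node at (-2.27,0.22) {$q^*$};
 \node at (-0.8,-1) {$L$};
 \begin{scope}[shift={(1.9,-1)}]
  \draw[thick] (0,0) rectangle (2,2);
  \draw[dashed] (0,0)--(2,2) (0,2)--(2,0);
  \foreach \x/\y in {0/1,1/0,2/1,1/2} \fill (\x,\y) circle (1.3pt);
  \node[left] at (0,1) {$m$};
  \node[below] at (1,0) {$q'$};
  \node[right] at (2,1) {$q''$};
  \node[above] at (1,2) {$q^*$};
 \end{scope}
\end{tikzpicture}
\caption{Left: the lens, the triangle $\Delta(q)$, the ball $D(q)$ (dashed),
and the four centers. Right: the square of parameters $(s,t)$, with the
center that serves each quarter.}
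\label{fig:lens}
\end{figure}

\begin{claim}\label{cl:four}
If $q$ is balanced and $p\in\Delta(q)$, then $D(p)\subseteq C(q)$.
\end{claim}

\begin{proof}
Let $z\in D(p)$. There are two cases.

\medskip\noindent\textsf{Case 1:} $z\notin\Delta(q)$.

By Lemma~\ref{lem:triangle}(b), $[p,z]$ contains a point $c\in\Gamma(q)$, and
$d(c,z)\le\lambda(p)-d(p,c)\le\lambda(c)$. Since $\varphi+\psi\le2$,
\[
 \lambda(c)\le\min\bigl(\psi(c),2-\psi(c)\bigr)=1-|\psi(c)-1|,
 \quad\text{and likewise}\quad \lambda(c)\le1-|\varphi(c)-1|.
\]
If $c\in[v,u]$, then $|\psi(c)-1|=d(c,m)$. If $c\in[v,q]$, then
$|\psi(c)-1|=d(c,q')$. If $c\in[u,q]$, then $|\varphi(c)-1|=d(c,q'')$. By the
triangle inequality, $z$ is within distance $1$ of $m$, $q'$, or $q''$,
respectively.

\medskip\noindent\textsf{Case 2:} $z\in\Delta(q)$.

By Lemma~\ref{lem:triangle}(a), $z=G(s,t)$ for some $s\in[0,2-\ell]$ and
$t\in[0,R]$. Then $d(u,z)\le R-t$, and as $z\in L$ we get
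$t\le\varphi(z)\le2-\psi(z)\le2$. We have $G(0,1)=m$, $G(1,0)=q'$, and
$G(1,2)=q^*$. The point $G(2-\ell,1)$ lies on $[q,u]$ at distance $1-\ell/R$
from $q$, hence within distance $\ell$ of $q''$. So \eqref{eq:lip} gives
\begin{align*}
 d(z,m)&\le s+|t-1|, & d(z,q'')&\le(2-s)+|t-1|,\\
 d(z,q')&\le |s-1|+t, & d(z,q^*)&\le|s-1|+(2-t).
\end{align*}
The smaller bound in the first row is $1-|s-1|+|t-1|$, and the smaller bound
in the second row is $1+|s-1|-|t-1|$. These sum to $2$, so one of them is at
most $1$.
\end{proof}

\begin{claim}\label{cl:opposite}
Let $p$ and $q$ be balanced, with $\lambda(q)\le\lambda(p)$ and
$D(p)\not\subseteq C(q)$. Then $p$ and $q$ are opposite.
\end{claim}

\begin{proof}
By Claim~\ref{cl:four}, $p\notin\Delta(q)$. In particular, $p\neq q$ and
$p\notin[u,v]$.

Suppose that $q\in\Delta(p)$. By Lemma~\ref{lem:triangle}(a),
$q=\gamma_{cu}(t)$ and $c=\gamma_{pv}(s)$ for some $s,t\in[0,1]$, which are
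not both zero since $q\ne p$. The function
$\sigma:=2-\varphi-\psi=d(u,\cdot)+d(v,\cdot)-R$ is convex along geodesics,
zero on $[u,v]$, and positive elsewhere. Hence
\[
 \sigma(q)\le(1-t)\,\sigma(c)\le(1-t)(1-s)\,\sigma(p)<\sigma(p).
\]
Since $\sigma=2-2\lambda$ at balanced points, this contradicts
$\lambda(q)\le\lambda(p)$.

Suppose next that there is a point $c\in[u,p]\cap[v,q]$. From $c\in[v,q]$ we
get $\psi(c)=\psi(q)+d(c,q)=\varphi(q)+d(c,q)\ge\varphi(c)$. From $c\in[u,p]$
we then get $\lambda(c)=\varphi(c)=\lambda(p)+d(c,p)$. Thus
$D(p)\subseteq D(c)$. But $c\in\Delta(q)$, so $D(c)\subseteq C(q)$ by
Claim~\ref{cl:four}, a contradiction. The same argument, with
$(u,\varphi)$ and $(v,\psi)$ interchanged, shows that
$[v,p]\cap[u,q]=\varnothing$.
\end{proof}

We can now cover $N$. By Claim~\ref{cl:medial}, for each $z\in N$ we can fix a
balanced point $p_z\in J(F)$ with $z\in D(p_z)$. Let $a$ minimize $\lambda$
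among the finitely many points $p_z$, $z\in N$. If $N\subseteq C(a)$, four
balls suffice. Otherwise, let $b$ minimize $\lambda$ among the points $p_z$
with $z\in N\setminus C(a)$. By Claim~\ref{cl:opposite}, $a$ and $b$ are
opposite. If some $z\in N$ lay outside $C(a)\cup C(b)$, then by the same
claim $p_z$ would be opposite to both $a$ and $b$, contrary to
Lemma~\ref{lem:opposite}.

Hence $N\subseteq C(a)\cup C(b)$. This is a union of at most seven unit balls,
because $B_1(m)$ occurs in both $C(a)$ and $C(b)$. As $a,b\in J(F)$, the
points $m,a',a'',b',b''$ lie in $J(J(F))$, and $a^*,b^*$ lie in $J^3(F)$. This
proves Proposition~\ref{prop:seven}. \qed

\section{Open questions}

\begin{question}
What is the best constant in Theorem~\ref{thm:main}? It is at least $3$,
since pairwise intersecting unit disks may require three piercing points
(see~\cite{BBS}). Does the constant $4$, known for normed planes~\cite{DJ},
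hold on all Busemann surfaces?
\end{question}

\begin{question}
Chepoi, Estellon, and Naves~\cite{CEN} ask for a linear bound in all
$2$-dimensional Busemann spaces. In our proof, planarity enters only through
Lemmas~\ref{lem:triangle} and~\ref{lem:opposite}. Which non-planar spaces
have triangles satisfying Lemma~\ref{lem:triangle} together with a bound on
the number of pairwise opposite points?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMS}
E.~Alkin, A.~Miroshnikov, and A.~Skopenkov.
Invariants of almost embeddings of graphs in the plane.
arXiv:2410.09860, 2024.

\bibitem{BB}
E.~G. Bajm\'oczy and I.~B\'ar\'any.
On a common generalization of Borsuk's and Radon's theorem.
\emph{Acta Math. Acad. Sci. Hungar.}, 34:347--350, 1979.

\bibitem{BBS}
A.~Biniaz, P.~Bose, and T.~Shermer.
Piercing unit geodesic disks.
In \emph{Proc. Canadian Conference on Computational Geometry}, 2023.

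\bibitem{Bl}
H.~Blum.
A transformation for extracting new descriptors of shape.
In \emph{Models for the Perception of Speech and Visual Form},
pages 362--380. MIT Press, 1967.

\bibitem{Bou}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet,
C.~Muller, and F.~Pirot.
Packing and covering balls in graphs excluding a minor.
\emph{Combinatorica}, 41:299--318, 2021.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}.
Springer, 1999.

\bibitem{BK}
R.~Browne and P.~N. Kasthurirangan.
Decomposing a simple polygon with geodesic unit-balls.
In \emph{Proc. ESA 2026}. arXiv:2607.09983.

\bibitem{CEN}
V.~Chepoi, B.~Estellon, and G.~Naves.
Packing and covering with balls on Busemann surfaces.
\emph{Discrete Comput. Geom.}, 57:985--1011, 2017. arXiv:1508.00778.

\bibitem{DJ}
A.~Dumitrescu and M.~Jiang.
Piercing translates and homothets of a convex body.
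\emph{Algorithmica}, 61:94--115, 2011.

\bibitem{HD}
H.~Hadwiger and H.~Debrunner.
\emph{Kombinatorische Geometrie in der Ebene}.
Monographies de L'Enseignement Math\'ematique 2, Gen\`eve, 1960.

\bibitem{Pa}
A.~Papadopoulos.
\emph{Metric Spaces, Convexity and Nonpositive Curvature}.
European Mathematical Society, 2005.

\end{thebibliography}

\end{document}
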